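# BRANCHED COVERINGS AND SYMMETRIC POWERS OF SPHERES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the number of sheets a manifold needs in order to be a branched covering of a sphere is not bounded in terms of its cup length, its Lusternik–Schnirelmann category or its total Betti number. For every odd prime $p$ we construct a smooth manifold that needs at least $p$ sheets, although its cohomology, with all products and Steenrod operations, is that of a double covering of the sphere. The obstruction comes from a lifting of a Thom class to a symmetric power of a sphere.

## 1. Introduction

**1.1.** Alexander [2] proved that every closed oriented PL manifold $M$ of dimension $n$ is a branched covering of $S^n$. Bian and Zheng [4] have recently extended this to topological manifolds. Write $d(M)$ for the least degree of such a covering. One has $d(M)\le 3$ in dimension 3 by Hilden [11] and Montesinos [17], and $d(M)\le 4$ for PL 4-manifolds by Piergallini [19].

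The basic lower bound is due to Berstein and Edmonds [3]: $d(M)$ is at least the cup length of $H^*(M;\mathbb Q)$. It shows that the results just quoted are optimal, and it has been refined by Gugnin [10], who takes up the problem of finding further lower bounds. One would like to know how close it is to the truth. Is $d(M)$ bounded by some function of the cup length? If not, is it at least determined by the cohomology of $M$ with its operations? We give a negative answer to both questions.

**1.2.** A product of two spheres is a double covering of a sphere. In Theorem 4.3 we find, for every $c$ and all large $n$, a $c$-connected PL $n$-manifold of category 2, with the integral cohomology ring of a product of two spheres, for which
$$d(M)\ \ge\ \bigl(\tfrac12-o(1)\bigr)\,n .$$
In Theorem 4.4 we find smooth manifolds with $d(M)$ arbitrarily large for which, in addition, all Steenrod operations vanish. These manifolds also have vanishing Stiefel–Whitney classes, and their Pontryagin classes vanish modulo every prime $\le n$. In both cases the bound holds already for the *local* degree at some point, whatever the total degree of the covering.

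These results follow from Theorem 2.4. It says that if a branched covering has local degrees at most $m$, then the Thom class of its normal bundle lifts to the $m$th symmetric power of a sphere. In Section 3 we deduce an obstruction in the stable homotopy groups of spheres. We also deduce a lower bound for the dimension of the set where the local degree is at least a given prime power. In Section 5 we apply the latter to lens spaces and projective spaces, and show that it is sharp for every prime power. Our results on $d(M)$ are lower bounds only; we do not compute $d(M)$ for these examples.

**1.3.** The closest earlier work is that of Karasev [12] and of Blagojević and Karasev [5]. Using equivariant configuration spaces, they bound the local multiplicity of an arbitrary continuous map between smooth manifolds in terms of Stiefel–Whitney classes and of Chern classes modulo primes. Their criteria apply in particular to branched coverings, and they already detect more than the cup length does. Our Corollary 3.3 and the examples of Section 5 overlap with their results. The new point is the homotopy-theoretic statement 2.4, which needs no smooth structure and remains effective when these characteristic classes vanish.

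The description of branched coverings by symmetric powers is due to Smith [21] and Dold [7]. The map used in the proof of 2.4 is a fibrewise form of Segal's scanning map [20].

## 2. The Thom class of a branched covering

Throughout, $M$ and $N$ are closed, connected, oriented topological manifolds of dimension $n$.

**2.1.** By a *branched covering* we mean a continuous map $f\colon M\to N$ with finite fibres whose local degree $i(x)$ is positive at every $x\in M$. This includes the orientation-preserving PL branched coverings and the sense-preserving open discrete maps.

Let $U$ be an open neighbourhood of $x$ whose closure contains no other point of $f^{-1}(f(x))$. By additivity of the degree,
$$\sum_{x'\in U\cap f^{-1}(y)} i(x')=i(x)\qquad\text{for all $y$ sufficiently close to $f(x)$.}\tag{2.1.1}$$
In particular, $i$ is upper semicontinuous. Its sum over any fibre is the degree $d$ of $f$.

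Write $SP^d(Z)=Z^d/\mathfrak S_d$. Applying (2.1.1) at all points of a fibre, we see that
$$t\colon N\to SP^d(M),\qquad t(y)=\sum_{f(x)=y} i(x)\,[x]$$
is continuous.

**2.2.** Choose an embedding $e\colon M\to\mathbb R^k$ with a normal microbundle $r\colon T\to M$, where $T$ is an open neighbourhood of $e(M)$. This exists for all large $k$; see [15], §5. The maps
$$M\xrightarrow{\ j=(f,e)\ }N\times T\xrightarrow{\ (y,v)\mapsto r(v)\ }M$$
form a microbundle of rank $k$. It is the sum of $f^*\tau_N$ and the normal microbundle of $e$.

By Kister's theorem [13], $j(M)$ has an open neighbourhood $E\subset N\times T$ that is an $\mathbb R^k$-bundle $\pi\colon E\to M$ with zero section $j$. We denote this oriented bundle by $\nu_f$. Stably,
$$\nu_f=f^*\tau_N-\tau_M .$$
Its Thom space $\mathrm{Th}(\nu_f)$ is the one-point compactification of $E$, and we write $u$ for the Thom class. If $N=S^n$, the stable spherical fibration of $\nu_f$ is the Spivak fibration of $M$. It therefore depends only on the homotopy type of $M$.

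**2.3.** We identify $S^k$ with the quotient of $\mathbb R^k$ in which $\{|w|\ge1\}$ is collapsed to a base point. Let $SP^\infty(S^k)$ be the free commutative topological monoid on $S^k$, with the base point as zero. It is filtered by the closed subspaces $SP^m(S^k)$ of sums with at most $m$ terms different from the base point.

By the Dold–Thom theorem [8], $SP^\infty(S^k)$ is a $K(\mathbb Z,k)$. We write $\iota$ for its fundamental class, and also for the restriction of this class to $SP^m(S^k)$.

**2.4. Theorem.** — *Let $f\colon M\to N$ be a branched covering. Let $A$ be a finite CW complex and $s\colon A\to M$ a map such that $i(x)\le m$ for all $x\in s(A)$. Then there is a pointed map*
$$\mathrm{Th}(s^*\nu_f)\longrightarrow SP^m(S^k)$$
*that pulls $\iota$ back to the Thom class.*

*Proof.* For $\varepsilon>0$ define $g_\varepsilon\colon N\times\mathbb R^k\to SP^d(S^k)$ by
$$g_\varepsilon(y,v)=\sum_{f(x)=y} i(x)\Bigl[\frac{v-e(x)}{\varepsilon}\Bigr].$$
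This map is continuous because $t$ is. It is zero outside the compact set
$$\bigl\{(f(x),v)\ \big|\ x\in M,\ |v-e(x)|\le\varepsilon\bigr\},$$
which lies in $E$ if $\varepsilon$ is small. For such $\varepsilon$ it induces a pointed map $\bar g_\varepsilon\colon \mathrm{Th}(\nu_f)\to SP^d(S^k)$.

We claim that $\bar g_\varepsilon^*(\iota)=\pm u$. Fix $y\in N$ and consider the composition
$$H^k_c(E;\mathbb Z)\longrightarrow H^k_c(N\times\mathbb R^k;\mathbb Z)\xrightarrow{\ \sim\ }H^k_c(\{y\}\times\mathbb R^k;\mathbb Z)=\mathbb Z .$$
The first group is $\mathbb Z\cdot u$. Under Poincaré duality the first map becomes $f_*\colon H_n(M)\to H_n(N)$, so $u$ is sent to $\pm d$. On the other hand, $g_\varepsilon(y,-)$ is the sum in $SP^\infty(S^k)$ of $d$ maps $S^k\to S^k$ of degree 1. Hence $\bar g_\varepsilon^*(\iota)$ is sent to $d$. As $d\neq0$, the claim follows. The sign can be corrected by a reflection of $S^k$.

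It remains to show that $g_\varepsilon$ maps $\pi^{-1}(s(A))$ into $SP^m(S^k)$ for small $\varepsilon$. Suppose not. Then there are $\varepsilon_l\to0$ and points $(y_l,v_l)\in\pi^{-1}(s(A))$ such that the sets
$$F_l=\bigl\{x\in f^{-1}(y_l)\ \big|\ |v_l-e(x)|<\varepsilon_l\bigr\}$$
satisfy $\sum_{x\in F_l}i(x)>m$.

Choose $x_l\in F_l$. After passing to a subsequence, $x_l$ converges to a point $x$. Then $(y_l,v_l)$ converges to $j(x)$. Since $s(A)$ is closed, $x=\pi(j(x))$ lies in $s(A)$. As $e$ is an embedding, every neighbourhood of $x$ contains $F_l$ for large $l$. By (2.1.1) and the positivity of local degrees,
$$\sum_{x'\in F_l}i(x')\le i(x)\le m$$
for large $l$, which is a contradiction.

The required map is the composition of $\mathrm{Th}(s^*\nu_f)\to\mathrm{Th}(\nu_f)$ with $\bar g_\varepsilon$. $\square$

## 3. Obstructions to small local degree

For $a\ge2$, stable spherical fibrations over $S^a$ are classified by the stable stem $\pi_a(BSG)=\pi^s_{a-1}$. The fibration with class $\gamma$ has Thom space $S^k\cup_{\pm\gamma}e^{k+a}$.

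**3.1. Corollary.** — *In the situation of Theorem 2.4, assume that $A$ is connected and $k>\dim(A)+1$.*

*(i) There is a map $\mathrm{Th}(s^*\nu_f)\to S^k$ whose degree on the bottom cell is non-zero and has no prime factor greater than $m$.*

*(ii) If $A=S^a$ with $a\ge 2$, then the order of the class of $s^*\nu_f$ in $\pi^s_{a-1}$ has no prime factor greater than $m$.*

*Proof.* Let $R=\mathbb Z[1/m!]$. The homology of $SP^m(S^k)$ with coefficients in $R$ is the module of $\mathfrak S_m$-coinvariants of $H_*((S^k)^m;R)$. Hence
$$H_l\bigl(SP^m(S^k),S^k;R\bigr)=0\qquad\text{for } l<2k .$$
Both spaces are simply connected, so the map of localizations $S^k_R\to SP^m(S^k)_R$ is $(2k-1)$-connected.

The Thom space has the homotopy type of a finite complex of dimension at most $k+\dim(A)<2k-1$. The map of Theorem 2.4 therefore lifts, after localization, to $S^k_R$. Now $S^k_R$ is a telescope of maps $S^k\to S^k$ of degree $m!$, and the lift factors through a finite stage. This gives (i).

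For (ii), a map $S^k\cup_{\pm\gamma} e^{k+a}\to S^k$ of degree $h$ on the bottom cell shows that $h\gamma=0$. $\square$

**3.2.** Let $p$ be a prime. An *admissible monomial of length* $\ell\geq 1$ in the mod $p$ Steenrod algebra is an operation of the form
$$\theta=\beta^{\epsilon_0}P^{s_1}\beta^{\epsilon_1}\cdots\beta^{\epsilon_{\ell-1}}P^{s_\ell},\qquad \epsilon_j\in\{0,1\},\quad s_j\ge ps_{j+1}+\epsilon_j,\quad s_\ell\ge1,$$
if $p$ is odd, and of the form
$$\theta=Sq^{s_1}\cdots Sq^{s_\ell},\qquad s_j\ge2s_{j+1},\quad s_\ell\ge2,$$
if $p=2$. We use the following theorem of Nakaoka [18]; see also [16], §4.

> *If $\theta$ is admissible of length $\ell$, if $k>\deg(\theta)$ and if $m<p^\ell$, then $\theta(\iota)=0$ in $H^*(SP^m(S^k);\mathbb F_p)$.*

Given a branched covering $f$, define $\theta(f)\in H^{\deg\theta}(M;\mathbb F_p)$ by $\theta(u)=\theta(f)\cdot u$. This is a stable characteristic class of $f^*\tau_N-\tau_M$, so it depends only on the homotopy class of $f$.

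**3.3. Corollary.** — *Let $f\colon M\to N$ be a branched covering and let $\theta$ be admissible of length $\ell$. If $\theta(f)\ne0$, then the closed set*
$$Z=\{x\in M\mid i(x)\ge p^\ell\}$$
*is non-empty and has covering dimension at least $n-\deg(\theta)$.*

*Proof.* Take $k>\deg(\theta)$. By Theorem 2.4 and Nakaoka's theorem, $s^*\theta(f)=0$ for every map $s$ from a finite complex to $M\setminus Z$. Since we work over a field, $\theta(f)$ vanishes on $M\setminus Z$.

By Poincaré duality there is a class $z\in H^{n-\deg\theta}(M;\mathbb F_p)$ with $\theta(f)\cdot z\ne0$. Suppose $z$ restricts to zero in the Čech cohomology of $Z$. Then it vanishes on an open neighbourhood $V$ of $Z$. As $M$ is the union of the open sets $V$ and $M\setminus Z$, this forces $\theta(f)\cdot z=0$, a contradiction. Hence $\check H^{n-\deg\theta}(Z;\mathbb F_p)\ne0$, and the assertion follows. $\square$

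## 4. Sphere bundles over spheres

The quotient of $S^a\times S^b$ by the involution that acts as a reflection on both factors is the double of $D^a\times D^b$, which is $S^{a+b}$. So $d(S^a\times S^b)=2$. We now twist this product.

**4.1.** Let $a,b\ge2$ with $n=a+b\ge5$. Oriented fibrations over $S^a$ with fibre $S^b$ and a section are classified by
$$\pi_{a-1}(\Omega^bS^b)=\pi_{n-1}(S^b).$$
For $\alpha$ in this group, let $\xi\colon X_\alpha\to S^a$ be the corresponding fibration and let $s\colon S^a\to X_\alpha$ be its section. The stable class of $\xi$ is the stabilization $\alpha^s\in\pi^s_{a-1}$ of $\alpha$.

We need two facts from surgery theory, for which we refer to [14], Chapter 2. First, each homotopy group of $G/PL$ is $0$, $\mathbb Z/2$ or $\mathbb Z$. Second, let $X$ be a simply connected finite Poincaré complex of dimension at least 5 whose Spivak fibration has a PL reduction. Then $X$ is homotopy equivalent to a closed PL manifold.

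We normalize the Lusternik–Schnirelmann category so that spheres have category 1.

**4.2. Proposition.** — *Suppose $\alpha$ has finite odd order.*

*(i) The space $X_\alpha$ is homotopy equivalent to a closed PL $n$-manifold $M_\alpha$. This manifold is $(\min(a,b)-1)$-connected, has category 2, and has the integral cohomology ring of $S^a\times S^b$.*

*(ii) Let $p$ be a prime dividing the order of $\alpha^s$. Then every branched covering $M_\alpha\to S^n$ has a point of local degree at least $p$.*

*Proof.* Because $\xi$ has a section, $H^*(X_\alpha;\mathbb Z)$ has a basis $1,x,y,xy$. Here $x$ is pulled back from $S^a$, and $y$ restricts to a generator on the fibre and to zero on the section. Clearly $x^2=0$.

Pull back $\xi$ along a self-map of $S^a$ whose degree is the order of $\alpha$. This trivializes the fibration together with its section, so we get a map $S^a\times S^b\to X_\alpha$. It is injective on cohomology and sends $y$ to the class of the second factor. Hence $y^2=0$, which determines the cohomology ring. In particular, $X_\alpha$ is a simply connected Poincaré complex.

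The section and a fibre give a map $S^a\vee S^b\to X_\alpha$ that is a homology isomorphism below degree $n$. So $X_\alpha\simeq(S^a\vee S^b)\cup e^n$. This gives the connectivity and shows that the category is at most 2. It equals 2 because $xy\ne0$.

The mapping cylinder of $\xi$ is a Poincaré pair with boundary $X_\alpha$. Since $S^a$ is stably parallelizable, the Spivak fibration of this pair is the inverse of $\xi$. The Spivak fibration of $X_\alpha$ is therefore pulled back from the fibration over $S^a$ with class $-\alpha^s$. The obstruction to a PL reduction of the latter is its image under the homomorphism
$$\pi_a(BSG)\to\pi_{a-1}(G/PL).$$
This image is zero, as the target has no odd torsion. This proves (i).

For (ii), view $s$ as a map $S^a\to M_\alpha$. For any branched covering $f\colon M_\alpha\to S^n$, the class of $s^*\nu_f$ is $-\alpha^s$ by 2.2. Now apply Corollary 3.1(ii). $\square$

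**4.3. Theorem.** — *Let $p$ be an odd prime, let $b\ge3$, and put $n=2p-2+b$. There is a closed, simply connected PL $n$-manifold $M$ of category 2, with the integral cohomology ring of $S^{2p-2}\times S^b$, such that every branched covering $M\to S^n$ has local degree at least $p$ on a set of dimension at least $b$.*

*Consequently, for fixed $c$ and $n\to\infty$ there are $c$-connected PL $n$-manifolds of category 2, with the cohomology ring of a product of two spheres, for which $d(M)\ge(\frac12-o(1))\,n$.*

*Proof.* For $b\ge3$ the group $\pi_{b+2p-3}(S^b)$ contains an element $\alpha_1$ of order $p$ such that $P^1$ is non-zero on its mapping cone; see [22], Chapter XIII. Take $a=2p-2$ and $M=M_{\alpha_1}$.

Let $f\colon M\to S^n$ be a branched covering. The Thom space of $s^*\nu_f$ is stably the mapping cone of $\pm\alpha_1$. Hence $P^1(f)\ne0$, and Corollary 3.3 gives the first assertion.

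For the second, let $p$ be the largest prime with $n-2p+2\ge\max(3,c+1)$. By the prime number theorem, $p=(\frac12-o(1))\,n$. For large $n$ the manifold $M$ is $c$-connected by Proposition 4.2(i). $\square$

The manifolds just constructed can be told apart from products of spheres by the operation $P^1$. The next ones cannot be told apart from them by any Steenrod operation.

**4.4. Theorem.** — *Let $p$ be an odd prime, let $a=4(p-1)$ and $b>a$, and put $n=a+b$. There is a linear $S^b$-bundle $M$ over $S^a$ with the following properties.*

*(i) The integral cohomology ring of $M$ is that of $S^a\times S^b$. For every prime $q$, all mod $q$ Steenrod operations of positive degree vanish on $M$.*

*(ii) The Stiefel–Whitney classes of $M$ of positive degree vanish. Its Pontryagin classes of positive degree are divisible by every prime $\le n$.*

*(iii) Every branched covering $M\to S^n$ has a point of local degree at least $p$.*

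*Proof.* Since $b>a$, oriented vector bundles of rank $b$ over $S^a$ form an infinite cyclic group. Let $\eta_0$ be a generator. The order of the image of the $J$-homomorphism in $\pi^s_{4h-1}$ is divisible by $p$ whenever $p-1$ divides $2h$; see [1]. So some multiple of $J(\eta_0)$ has order exactly $p$. Multiplying further by integers prime to $p$, we find a bundle $\eta=r\eta_0$ such that $J(\eta)$ has order $p$ and $r$ is divisible by all primes $\le n$ other than $p$.

Let $M$ be the sphere bundle of $\eta\oplus\mathbb R$, and let $s$ be the section given by the trivial summand.

(i) The cohomology ring is computed as in 4.2. Here $y^2=0$ because $2b>n$. The section gives a decomposition of modules over the Steenrod algebra
$$H^*(M;\mathbb F_q)=H^*(S^a;\mathbb F_q)\oplus\widetilde H^*(\mathrm{Th}(\eta);\mathbb F_q),$$
where $\mathrm{Th}(\eta)=S^b\cup_{\pm J(\eta)}e^n$. For $q\ne p$ this complex splits after localization at $q$, so the operations vanish. For $q=p$, the Steenrod algebra is generated by elements of degrees $1$ and $2(p-1)p^l$. None of these degrees equals $a$, so all generators act as zero on the two-cell complex.

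(ii) The tangent bundle of $M$ is stably the pull-back of $\eta$. On a sphere, Stiefel–Whitney and Pontryagin classes are additive. By the choice of $r$ this gives all assertions except divisibility by $p$. For that, use Bott's theorem that the $h$th Pontryagin class of a vector bundle over $S^{4h}$ is divisible by $(2h-1)!$; see [6]. Here $2h-1=2p-3\ge p$.

(iii) For any branched covering $f\colon M\to S^n$, the class of $s^*\nu_f$ is $-J(\eta)$. Now apply Corollary 3.1(ii). $\square$

**4.5. Remark.** — The proof shows more than (iii). For every branched covering $M\to S^n$, every map $S^a\to M$ homotopic to the section passes through a point of local degree at least $p$. Further, (iii) holds for every topological manifold homotopy equivalent to $M$.

## 5. Lens spaces, projective spaces and hypersurfaces

For $p=2$ we write $P^s=Sq^{2s}$; odd squares vanish on all classes to which we apply these operations. For any prime $p$ and $\ell\ge 1$, put
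$$\theta_\ell=P^{p^{\ell-1}}\cdots P^pP^1 .$$
This is admissible of length $\ell$ and has degree $2(p^\ell-1)$.

Let $\lambda$ be a complex line bundle with first Chern class $y$, let $h\in\mathbb Z$, and let $u$ be the Thom class of the virtual bundle $h\lambda$. Then
$$P^s(y^tu)=\binom{t+h}{s}\,y^{\,t+s(p-1)}\,u .\tag{5.0.1}$$

**5.1. Proposition.** — *Let $q=p^\ell$, and let $L=S^{4q-3}/\mu_p$ be the standard lens space, so that $L=\mathbb{RP}^{4q-3}$ if $p=2$. Every branched covering $L\to S^{4q-3}$ has local degree at least $q$ on a set of dimension at least $2q-1$.*

*Proof.* The stable normal bundle of $L$ is $(1-2q)\lambda$, where $\lambda$ is the standard line bundle. For $s<q$ we have
$$\binom{t+1-2q}{s}\equiv\binom{t+1}{s}\pmod p .$$
So (5.0.1) gives $P^{p^l}(y^{p^l-1}u)=y^{p^{l+1}-1}u$ for $0\le l<\ell$. Hence $\theta_\ell(f)=y^{q-1}\ne0$ for every branched covering $f\colon L\to S^{4q-3}$, and Corollary 3.3 applies. $\square$

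**5.2. Example.** — The total Pontryagin class of $\mathbb{HP}^r$ is $(1+z)^{2r+2}(1+4z)^{-1}$, where $z$ generates $H^4$. For an odd prime $p$ and a branched covering $f\colon\mathbb{HP}^r\to S^{4r}$, this gives
$$P^1(f)=-(2r+1)\,z^{(p-1)/2}.$$
This class is non-zero if $p<2r+1$ and $p\nmid 2r+1$. Hence $d(\mathbb{HP}^r)\ge(2-o(1))\,r$, which is twice the cup length.

**5.3.** We finish by showing that the number $p^\ell$ in Corollary 3.3 cannot be increased, for any $p$ and $\ell$.

Let $X\subset\mathbb{CP}^{r+1}$ be a smooth hypersurface of degree $p$, with $r\ge2p^\ell$. Project it to $\mathbb{CP}^r$ from a point outside $X$. The normal bundle of this map is stably $\lambda^{\otimes p}-\lambda$, where $\lambda=\mathcal O_X(1)$. Modulo $p$, its Thom class therefore satisfies (5.0.1) with $h=-1$. By the Lefschetz hyperplane theorem, $y^t\ne0$ modulo $p$ for $t\le p^\ell$.

Let $f\colon X^\ell\to(\mathbb{CP}^r)^\ell$ be the product of $\ell$ copies of this projection. It has degree $p^\ell$, so no local degree exceeds $p^\ell$. We claim that $\theta_\ell(f)\ne0$.

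Write $s_j=p^{\ell-j}$, and call $t-1$ the exponent of $y^tu$. Expand $\theta_\ell(u_1\cdots u_\ell)$ by the Cartan formula. In each term the first factor receives an operation $P^{a_1}\cdots P^{a_\ell}$ with $0\le a_j\le s_j$. Suppose this operation is not the identity, and let $j$ be the largest index with $a_j>0$. After applying $P^{a_j}$ the exponent is $a_j(p-1)-1\ge0$. By (5.0.1), each further operation either gives zero or multiplies the exponent by at most $p$. So the final exponent is at most
$$p^{j-1}\bigl(s_j(p-1)-1\bigr)=(p-1)s_1-p^{j-1}.$$
The exponent $(p-1)s_1-1$ thus occurs only for $j=1$ and $a_1=s_1$. Hence the coefficient of $y_1^{(p-1)s_1}u_1$ in $\theta_\ell(u_1\cdots u_\ell)$ is $\pm\theta_{\ell-1}(u_2\cdots u_\ell)$, where $\theta_0$ is the identity. The claim follows by induction on $\ell$.

In particular, every branched covering homotopic to $f$ is totally ramified along a set of real codimension at most $2(p^\ell-1)$. For $\ell=1$ this is a topological counterpart of the theorem of Gaffney and Lazarsfeld [9] on algebraic coverings of projective space.
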